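\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\priv}{\mathit{priv}}
\newcommand{\pub}{\mathit{pub}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\problem}[3]{\medskip\noindent\fbox{\parbox{.96\linewidth}{%
\textbf{#1:}\\ \textsc{Input}: #2\\ \textsc{Problem}: #3}}\medskip}

\title{The Probabilistic Side of Timed Opacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

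\begin{document}
\maketitle

\begin{abstract}
A timed system is opaque if an attacker who sees its actions and their timestamps cannot tell whether a private location was visited.
For timed automata this is undecidable, already with two clocks and no hidden action, and the known decidable cases restrict the automaton or the attacker.
In this article, delays are random, and opacity means that the observed trace is independent of the secret.
We show that this property is decidable over dense time, with any number of clocks, against an attacker who makes unboundedly many exact observations.
Our first contribution is a cutoff.
If a stochastic timed automaton with piecewise analytic delay laws and no hidden action leaks its secret, then it does so on traces whose length is bounded in terms of its numbers of locations and clocks and its largest constant.
Our second contribution is the decidability of opacity, and of the equality of trace distributions, when these laws are given in closed form.
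This covers the usual stochastic timed automata, and generalized semi-Markov processes with exponential, fixed and bounded expolynomial delays.
Our third contribution concerns hidden actions, in automata with exponential delays and timeouts.
Both problems remain decidable as long as no clock is reset by a hidden action with a random delay, and both become undecidable when such resets are allowed.
\end{abstract}

\section{Introduction}

Opacity~\cite{Maz04,BKMR08} requires a partially observed system to keep a designated part of its behaviour secret.
In its timed version~\cite{Cas09}, the system is a timed automaton (TA)~\cite{AD94}, and the attacker reads actions together with their exact timestamps.
The definition is possibilistic: each trace of a private run must also be the trace of a public run.
It is thus a form of timed language inclusion, and it is undecidable.

The possibilistic definition also misses the most common timing attacks, which are statistical~\cite{Koc96}.
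Two values of a secret may allow the same timings, but with different frequencies.
The requirement that excludes every statistical attack is perfect secrecy~\cite{Sha49}: the observation must be independent of the secret.
For a timed system, this compares two measures on timed words, rather than two sets.

One might expect the comparison of measures to be the harder problem.
We prove that it is decidable, on the very automata for which the comparison of sets is not.

\subsection{Related work}

Our starting point is the study of André, Dépernet and Lefaucheux~\cite{ADL26}.
They show that opacity is undecidable for TAs without silent transitions, even with two clocks, or with one action.
They recover decidability for one clock without silent transitions, for discrete time, for observable event-recording automata, and for attackers limited to $N$ observations.
They also ask for the largest $N$ under which a system stays opaque, and point out that this cannot be computed in their setting.
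Four further lines of work are relevant here.

First, other decidable versions of timed opacity restrict the automaton~\cite{WZA18,AGWZH24}, the time horizon~\cite{AEYM21}, the precision of the attacker~\cite{DQY25}, or the observation, which is reduced to the execution time in~\cite{ALMS22}.

Second, probabilistic opacity has been studied for untimed systems~\cite{BMS15,BCS15}.
For finitely many states, the equality of trace distributions is decided by linear algebra~\cite{Sch61,Paz71,Tze92}.
The closest result to ours is that of Darwin and Kiefer~\cite{DK20}, who decide it for finite-state hidden Markov models with continuous observations.
Read as a result on timed systems, it concerns processes that forget all timing information at each event.
Exact equality is the natural limit of such results, since comparing the total variation distance with a threshold is undecidable even without clocks~\cite{Kie18}.

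Third, stochastic timed automata~\cite{BBB14}, generalized semi-Markov processes~\cite{Gly89}, and nets with exponential and fixed delays~\cite{AC87} are standard models in which several timers run concurrently.
We know of no decision procedure for the equality of their trace distributions when the state is hidden.

Finally, fractional parts of timestamps behave like ordered data values~\cite{OW04,FHL16}.
Equivalence of weighted register automata over such values is decidable~\cite{BFKM24,GL24}.
There, the weights depend only on the order of the data, and the coefficients lie in a fixed field.
Our weights are functions of the timestamps, so the field of coefficients grows with the trace.
We handle this with the method of leading terms and well-quasi-orders, which goes back to Cohen~\cite{Coh67} and was developed for modules over increasing maps in~\cite{SS17,NR19}.
Lemma~\ref{lem:stable} is an instance of that method.
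The use of the Lindemann--Weierstrass theorem for exact tests on Markov models comes from~\cite{ASSB00}.

\subsection{Contributions}

The attacker knows the automaton and sees the label and the exact time of each observable edge.
Different edges may carry the same label.
The attacker sees neither the locations nor which clocks are reset.

\subsubsection*{A bounded budget is enough}
We first consider stochastic timed automata without hidden edges, whose delay laws are arbitrary piecewise analytic functions of the clocks, possibly with point masses at deadlines.
We show that a linear identity between their trace measures holds as soon as it holds on traces of length at most $N$ (Theorem~\ref{thm:cutoff}).
The bound $N$ is computable and does not depend on the laws.

\subsubsection*{Decidability}
When the laws are in closed form, we deduce that probabilistic opacity and trace equivalence are decidable (Theorem~\ref{thm:dec}).
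To our knowledge, this is the first decidable notion of opacity over dense time that bounds neither the number of clocks nor the number, precision or time horizon of the observations, and that allows arbitrary resets on observable edges.

\subsubsection*{Hidden actions}
For automata with exponential delays and timeouts, we locate the source of undecidability.
Hidden edges, hidden cycles, and clock resets by hidden timeouts are all harmless (Theorem~\ref{thm:hidden}).
Clock resets at instants that are both random and hidden make the problems undecidable (Theorem~\ref{thm:undec}).
In the decidable cases, one can compute the largest number of observations under which two systems remain indistinguishable (Corollary~\ref{cor:budget}).
Table~\ref{tab:summary} summarizes the results.

\begin{table}[tb]
\centering
\caption{Probabilistic opacity and trace equivalence ($\surd$: decidable, $\times$: undecidable)}
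\label{tab:summary}
\smallskip
\begin{tabular}{|l|l|l|}
\hline
\textbf{Delay laws} & \textbf{Hidden edges} & \textbf{Status}\\
\hline
closed form & none & $\surd$ Theorem~\ref{thm:dec}\\
exponential, timeouts & no reset after a random delay & $\surd$ Theorem~\ref{thm:hidden}\\
exponential, timeouts & arbitrary resets, five clocks & $\times$ Theorem~\ref{thm:undec}\\
\hline
\end{tabular}
\end{table}

\subsection{Outline}
Section~\ref{sec:prelim} introduces the models and Section~\ref{sec:problems} the problems.
Section~\ref{sec:visible} proves the cutoff and the decidability result.
Section~\ref{sec:hidden} treats hidden actions.
Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

We write $[m..n]$ for the set of integers between $m$ and $n$.
A \emph{timed word} over a finite alphabet $\Sigma$ is a sequence $(a_1,t_1)\cdots(a_n,t_n)$ with $a_j\in\Sigma$ and $0=t_0\le t_1\le\dots\le t_n$.
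Its \emph{delays} are the numbers $t_j-t_{j-1}$.

\subsection{Clocks and sectors}

Fix a finite set $\X$ of clocks and an integer $M\ge1$.
A \emph{valuation} is a map $\nu:\X\to[0,M]\cup\{\infty\}$, where $\infty$ stands for all values above $M$.
We add a dummy clock $\bot$ with $\nu(\bot)=0$, and write $\fin(\nu)$ for the set of $y\in\X\cup\{\bot\}$ with $\nu(y)\neq\infty$.
A delay $d\ge0$ is \emph{critical} for $\nu$ if $d\le M$ and $\nu(y)+d\in\N$ for some $y\in\fin(\nu)$.

Two valuations $\nu,\nu'$ are in the same \emph{region} if $\fin(\nu)=\fin(\nu')$ and, for all $x,y\in\fin(\nu)$, the numbers $\nu(x)-\nu(y)$ and $\nu'(x)-\nu'(y)$ compare in the same way with every integer.
Two pairs $(\nu,d)$ and $(\nu',d')$ are in the same \emph{sector} if $\nu,\nu'$ are in the same region and one of the following holds:
\begin{itemize}
\item $d,d'>M$; or
\item $d,d'\le M$ and, for all $y\in\fin(\nu)$, the numbers $\nu(y)+d$ and $\nu'(y)+d'$ compare in the same way with every integer.
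\end{itemize}
There are finitely many sectors.
In the finite coordinates, each is a convex polyhedron that is open in its affine hull.

An \emph{update} $U$ assigns to each clock either $0$ or an expression $y+d-c$, with $y\in\X\cup\{\bot\}$ and $c\in\N$.
We obtain $U(\nu,d)$ by evaluating these expressions and replacing values above $M$ by $\infty$.
The usual reset of a set $R$ of clocks is the update that assigns $0$ to $x\in R$ and $x+d$ to $x\notin R$.
Other updates are needed only in Section~\ref{sec:hidden-dec}.

\subsection{Stochastic Timed Automata}

\begin{defi}[STA]\label{def:sta}
A \emph{stochastic timed automaton} (STA) has an alphabet $\Sigma$, clocks $\X$, a constant $M$, a finite set $L$ of locations with a rational initial distribution $\alpha$, and a finite set of edges $e=(\ell,a,U,\ell')$ with $a\in\Sigma$.
Each edge has a \emph{density} $f_e(\nu,d)\ge0$ and \emph{point masses} $\pi_e(\nu,d)\ge0$.
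Let $\mu_{e,\nu}$ be the measure on delays with this density and these point masses. We require that:
\begin{enumerate}
\item $f_e$ and $\pi_e$ are real-analytic on each sector, and $\pi_e(\nu,d)=0$ unless $d$ is critical for $\nu$;
\item for each $\ell$ and $\nu$, the measures $\mu_{e,\nu}$ of the edges leaving $\ell$ have total mass at most $1$;
\item $f_e$ and $\pi_e$ vanish where $U(\nu,d)$ has a negative entry, and they vanish for $d>M$ if $U$ uses a constant $c>0$.
\end{enumerate}
\end{defi}

A run starts in a location drawn from $\alpha$, with all clocks at $0$.
From a configuration $(\ell,\nu)$, it draws an edge $e=(\ell,a,U,\ell')$ and a delay $d$ according to the measures $\mu_{e,\nu}$.
It waits $d$ time units, emits $a$, and moves to $(\ell',U(\nu,d))$.
With the remaining probability, nothing more happens.
Guards and invariants are expressed by the supports of the measures.

An \emph{exponential polynomial} is a finite sum of terms $Qe^{\Lambda}$, where $Q$ is a polynomial and $\Lambda$ an affine form, both with complex algebraic coefficients.

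\begin{defi}[Closed form]
An STA is \emph{in closed form} if, on each sector, each $f_e$ and $\pi_e$ is given as a quotient of exponential polynomials in $d$ and the finite clock values, with a denominator that has no zero on the sector.
\end{defi}

Our algorithms take the conditions of these two definitions as a promise.

\begin{exa}
Take any TA without silent transitions, and let $I$ be the set of delays after which some edge is enabled.
The usual instance of~\cite{BBB14} draws the delay uniformly from $I$ if $I$ is bounded, and with density proportional to $e^{-\lambda d}$ on $I$ otherwise.
It then draws an enabled edge according to fixed weights.
On each region, the endpoints of $I$ have the form $c-\nu(y)$.
With rational rates and weights, this is therefore an STA in closed form.
\end{exa}

\begin{exa}
In a generalized semi-Markov process, several events race, and the clock $x_j$ holds the age of event $j$.
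Let event $j$ have density $g_j$ and survival function $G_j$.
If all laws are continuous, then event $j$ wins after delay $d$ with density
\[
\frac{g_j(\nu(x_j)+d)}{G_j(\nu(x_j))}\ \prod_{i\neq j}\frac{G_i(\nu(x_i)+d)}{G_i(\nu(x_i))},
\]
the product being over the other active events.
This is in closed form if each law is exponential with a rational rate, or has bounded support and a density that is an exponential polynomial between consecutive integers.
Fixed integer delays add point masses at critical delays.
\end{exa}

\subsection{Markovian Timed Automata}

Our model with hidden actions combines exponential delays and timeouts.
The label $\varepsilon$ marks a \emph{hidden} edge; the other edges are \emph{observable}.

\begin{defi}[MTA]
A \emph{Markovian timed automaton} (MTA) has an alphabet, clocks, locations and an initial distribution as above, together with:
\begin{enumerate}
\item finitely many \emph{rate edges} $(\ell,g,\lambda,a,R,\ell')$, where the guard $g$ is a conjunction of comparisons of clocks with integers, $\lambda>0$ is rational, $a\in\Sigma\cup\{\varepsilon\}$ and $R\subseteq\X$;
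\item for each location, a finite list of \emph{deadlines} $x=c$ with $c\in\N$, each with a rational probability distribution over triples $(a,R,\ell')$, called \emph{timeouts}.
\end{enumerate}
\end{defi}

In a location, each rate edge fires at its rate while its guard holds.
As soon as a deadline of the location holds, possibly on entry, a timeout is drawn from the first deadline in the list that holds.
Both kinds of edges reset $R$ and move to $\ell'$.
A run that takes infinitely many edges in finite time does not continue beyond them.

\section{Opacity Problems in Stochastic Timed Automata}\label{sec:problems}

In this section, $\A$ is an STA or an MTA.

\subsection{Trace Measures}

An \emph{observation} is the label and the time of an observable edge.
For a location $\ell$ and a Borel set $W$ of timed words of length $n$, let $P_\ell(W)$ be the probability that the run has at least $n$ observations, that the first $n$ form a word of $W$, and that the $n$th enters $\ell$.
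For $n=0$, the empty word has mass $\alpha(\ell)$.
For $\theta\in\R^L$, put $P_\theta=\sum_\ell\theta(\ell)P_\ell$.
This is a finite signed measure on the words of each length.
We call $\theta$ a \emph{relation} of $\A$ if $P_\theta=0$.

\subsection{Defining Probabilistic Timed Opacity}

As in~\cite{ADL26}, some locations are \emph{private} and some are \emph{final}.
Final locations have no outgoing edges, and we assume that the edges entering them are observable.
A run that reaches a final location is \emph{private} if it has visited a private location, and \emph{public} otherwise.
Its \emph{trace} is its sequence of observations.
Let $P_\priv(W)$ be the probability that the run reaches a final location, is private, and has its trace in $W$.
Define $P_\pub$ likewise.

\begin{defi}[Probabilistic opacity]
$\A$ is \emph{probabilistically opaque} if $P_\priv$ and $P_\pub$ are linearly dependent.
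\end{defi}

Equivalently, conditionally on termination, the trace is independent of whether the run is private.
Any function of the trace is then independent of it as well.
This includes what is seen by each of the limited attackers of~\cite{ADL26}.

\problem{Probabilistic opacity decision problem}{An automaton $\A$}{Is $\A$ probabilistically opaque?}

When the secret is which of two systems is running, and the systems need not terminate, the relevant notion is the following.

\begin{defi}[Trace equivalence]
Two automata are \emph{trace equivalent} if they have the same measure $\sum_\ell P_\ell$, that is, if their first $n$ observations have the same law for every $n$.
\end{defi}

\problem{Trace equivalence decision problem}{Two automata with the same $\Sigma$, $\X$ and (for STAs) $M$}{Are they trace equivalent?}

\begin{exa}
Let the initial location be a private location $\ell_1$ with probability $1/2$, and a public location $\ell_2$ or $\ell_3$ with probability $p/2$ or $(1-p)/2$.
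Each has one $a$-edge to a final location, with respective densities $1$, $2d$ and $2(1-d)$ on $(0,1)$.
For every $p$, private and public runs have the same traces.
The automaton is probabilistically opaque only for $p=1/2$.
\end{exa}

Both problems are questions about relations.

\begin{lem}\label{lem:reduce}
Trace equivalence reduces to deciding whether a given rational vector is a relation.
Probabilistic opacity reduces to deciding, for given rational $\theta,\theta'$, whether $P_\theta$ and $P_{\theta'}$ are linearly dependent.
The reductions do not change the laws, labels or resets of edges.
\end{lem}
\begin{proof}
For equivalence, take the disjoint union, start in each part with probability $1/2$, and let $\theta$ be $1$ on one part and $-1$ on the other.
For opacity, record in the locations whether a private location has been visited.
Let $\theta$ and $\theta'$ be the indicator vectors of the final locations in which this bit is $1$ and $0$, respectively.
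Then $P_\theta=P_\priv$ and $P_{\theta'}=P_\pub$.
\end{proof}

\section{Opacity without Hidden Actions}\label{sec:visible}

Even without hidden edges, the knowledge of the attacker has unbounded dimension.
Suppose that each $a$ resets $x$ with probability $1/2$.
After $n$ quick occurrences of $a$, the clock may hold any of $n+1$ values, each with its own effect on the future.
We show that this knowledge is nevertheless generated by finitely many vectors, once we allow timestamps to be renamed and coefficients to be functions of the timestamps.

\subsection{Patterns and Symbolic Configurations}

Fix an STA.
Let $\Delta_m=\{s\in\R^m\mid 0<s_1<\dots<s_m<1\}$, with the convention $s_0=0$.
The set $\Delta_0$ is a single point of measure $1$.

\begin{defi}[Pattern]
A \emph{pattern} of length $n$ and dimension $m$ is a word $u=(a_1,k_1,i_1)\cdots(a_n,k_n,i_n)$ over $\Sigma\times\N\times[0..m]$ such that the pairs $(k_j,i_j)$ are lexicographically non-decreasing and every index in $[1..m]$ occurs.
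We put $(k_0,i_0)=(0,0)$.
For $s\in\Delta_m$, let $u(s)$ be the timed word with letters $a_j$ and timestamps $k_j+s_{i_j}$.
The \emph{cell} of $u$ is $\{u(s)\mid s\in\Delta_m\}$.
The pattern is \emph{short} if $k_j-k_{j-1}\le M+1$ for all $j$.
\end{defi}

The cells partition the timed words; they are the equivalence classes used in~\cite{ADL26}.
There are finitely many short patterns of each length.
Their cells contain all words whose delays are at most $M+1$.

The main result of this section is the following.

\begin{thm}\label{thm:cutoff}
There is a number $N$, computable from $|L|$, $|\X|$ and $M$, such that the following holds for every STA with these parameters and every $\theta\in\R^L$.
If $P_\theta$ is the zero measure on the cell of each short pattern of length at most $N$, then $P_\theta=0$.
\end{thm}

A \emph{symbolic configuration} of dimension $m$ is a triple $\gamma=(\ell,p,r)$.
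Here $\ell\in L$, and the \emph{pointer} $p\in[0..m]$ is the index of the fractional part of the current time.
For each clock $x$, either $r(x)=\infty$, or $r(x)=(h_x,i_x)\in[0..M]\times[0..m]$ and $h_x+s_p-s_{i_x}\in[0,M]$.
The latter condition does not depend on $s\in\Delta_m$.
The valuation $\nu_\gamma(s)$ gives $x$ the value $\infty$ or $h_x+s_p-s_{i_x}$ accordingly.
We put $(h_\bot,i_\bot)=(0,p)$, and say that $\gamma$ \emph{mentions} $p$ and the indices $i_x$.
Let $C_m$ be the finite set of these triples.

The real-analytic functions on the connected set $\Delta_m$ form an integral domain.
Let $K_m$ be its field of fractions, and let $V_m$ be the $K_m$-vector space with basis $C_m$.

An \emph{embedding} $\iota:m\to m'$ is a strictly increasing map $[0..m]\to[0..m']$ with $\iota(0)=0$.
For $i\in[1..m+1]$, let $\delta_i:m\to m+1$ be the embedding whose image omits $i$.
An embedding acts on symbolic configurations by renaming indices, and on functions by substituting $s_{\iota(i)}$ for $s_i$.
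The substitution is injective, because the corresponding projection $\Delta_{m'}\to\Delta_m$ is onto.
It thus extends to a field embedding $K_m\to K_{m'}$.
We obtain an additive map $\iota:V_m\to V_{m'}$ with $\iota(\lambda v)=\iota(\lambda)\iota(v)$.

We now describe one step symbolically.
Let $\gamma=(\ell,p,r)\in C_m$, $a\in\Sigma$, $k\in\N$ and $i\in[0..m]$, and put $d(s)=k+s_i-s_p$.
For $x,y\in\fin(\nu_\gamma(s))$ we have
\begin{equation}\label{eq:diff}
\nu_\gamma(s)(x)-\nu_\gamma(s)(y)=h_x-h_y+s_{i_y}-s_{i_x},
\qquad
\nu_\gamma(s)(y)+d(s)=h_y+k+s_i-s_{i_y}.
\end{equation}
How these numbers compare with integers depends on the order of the indices, and not on $s$.
So either $d(s)<0$ for all $s$, or $(\nu_\gamma(s),d(s))$ stays in one sector.

In the second case, an edge $e=(\ell,a,U,\ell')$ whose update gives no negative value leads to a symbolic configuration $\gamma_e$ with location $\ell'$ and pointer $i$.
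In $\gamma_e$, a clock set to $0$ gets $(0,i)$.
A clock set to $y+d-c$ gets $(h_y+k-c,i_y)$, or $\infty$ if its value exceeds $M$.
Summing over these edges, we define $K_m$-linear maps on $V_m$ by
\[
D_{a,k,i}\,\gamma=\sum_e f_e(\nu_\gamma(s),d(s))\,\gamma_e,
\qquad
J_{a,k,i}\,\gamma=\sum_e \pi_e(\nu_\gamma(s),d(s))\,\gamma_e .
\]
Both are $0$ if $d(s)<0$.
The coefficients are analytic on $\Delta_m$.
Two facts follow from~\eqref{eq:diff}.
\begin{itemize}
\item[(F1)] For every embedding $\iota$, we have $\iota D_{a,k,i}=D_{a,k,\iota(i)}\,\iota$ and $\iota J_{a,k,i}=J_{a,k,\iota(i)}\,\iota$.
\item[(F2)] If $\gamma$ does not mention $i$, then $d(s)$ is not critical, and so $J_{a,k,i}\,\gamma=0$.
\end{itemize}

\begin{defi}[Forward vector]\label{def:forward}
To each pattern $u$ of dimension $m$ we associate $v_u\in V_m$.
For the empty pattern, it is $\sum_\ell\alpha(\ell)(\ell,0,r_0)$, where $r_0(x)=(0,0)$ for all $x$.
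Every other pattern $u'$ arises in exactly one of two ways from a pattern $u$ of length $n$ and dimension $m$.
\begin{enumerate}
\item \emph{Old index.} We append $(a,k_n+k,i)$ to $u$, with $i\in[0..m]$. Then $v_{u'}=J_{a,k,i}\,v_u$.
\item \emph{New index.} We rename the indices of $u$ by $\delta_i$ and append $(a,k_n+k,i)$. Then $v_{u'}=D_{a,k,i}\,\delta_i v_u$.
\end{enumerate}
\end{defi}

The coordinates of $v_u$ are analytic on $\Delta_m$, and all configurations in its support have pointer $i_n$.
Consequently, if appending the letter does not give a pattern, because time would decrease, then the corresponding right-hand side is $0$.

For $v\in V_m$, put $\langle\theta,v\rangle=\sum_{\gamma=(\ell,p,r)}\theta(\ell)\,v(\gamma)\in K_m$.
This is $K_m$-linear in $v$, and $\langle\theta,\iota v\rangle=\iota\langle\theta,v\rangle$.

\begin{lem}\label{lem:density}
Let $u$ have length $n$ and dimension $m$, let $\gamma=(\ell,i_n,r)\in C_m$, and let $S\subseteq\Delta_m$ be Borel.
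The probability that the first $n$ observations form $u(s)$ for some $s\in S$, and lead to the configuration $(\ell,\nu_\gamma(s))$, is $\int_S v_u(\gamma)(s)\,ds$.
Almost surely, no other configuration is reached with these observations.
In particular, $P_\theta$ has density $\langle\theta,v_u\rangle$ on the cell of $u$.
\end{lem}
\begin{proof}
We use induction on $n$, the case $n=0$ being clear.
Condition on the observations $u(s)$ and on $\gamma$.
The next edge $e$ and its delay then follow $\mu_{e,\nu_\gamma(s)}$.

An extension by an old index prescribes the single delay $d(s)$.
The density gives it no mass, so its probability is $\pi_e(\nu_\gamma(s),d(s))$.

An extension by a new index lets the fractional part of the next timestamp range over an open interval between consecutive numbers among $s_0,\dots,s_m,1$.
By~\eqref{eq:diff}, none of the corresponding delays is critical, so only $f_e$ contributes.
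The new coordinate is a translate of the delay.
By Tonelli's theorem, the joint density in the $m+1$ coordinates is the former density multiplied by $f_e$.

In both cases, summing over $\gamma$ and $e$ gives the formula of Definition~\ref{def:forward}.
\end{proof}

\subsection{Long Delays}

\begin{lem}\label{lem:long}
If $P_\theta$ is the zero measure on the words whose delays are all at most $M+1$, then $P_\theta=0$.
\end{lem}
\begin{proof}
Fix a length $n$, and describe words by their letters and delays.
Let $\Omega_j$ be the set of words whose delays after the $j$th are all at most $M+1$.
We show by induction on $j$ that $P_\theta$ is zero on $\Omega_j$.
The case $j=0$ is the hypothesis, and the case $j=n$ is the conclusion.

Let $j\ge1$.
It suffices to treat the words of $\Omega_j$ whose $j$th delay exceeds $M$, since the others lie in $\Omega_{j-1}$.
After such a delay, every clock is $0$ or $\infty$, by condition~3 of Definition~\ref{def:sta}.
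The configuration reached therefore depends only on the edge $e$.

Fix a pattern $u$ of length $j-1$ and dimension $m$, a letter $a$, and a Borel set $B$ of words of length $n-j$ with delays at most $M+1$.
Let $q_e$ be the value of $P_\theta(B)$ when the automaton is started in the configuration determined by $e$.
Consider the words made of a prefix $u(s)$ with $s\in S$, then $a$ after a delay $d\in I\subseteq(M,\infty)$, then a suffix in $B$.
By Lemma~\ref{lem:density}, their measure is $\int_S\int_I H(s,d)\,dd\,ds$, where
\[
H(s,d)=\sum_\gamma v_u(\gamma)(s)\sum_e f_e(\nu_\gamma(s),d)\,q_e
\]
and $e$ ranges over the $a$-edges leaving the location of $\gamma$.

The function $H$ is analytic on the connected set $\Delta_m\times(M,\infty)$.
By the induction hypothesis it vanishes on $\Delta_m\times(M,M+1)$, and hence everywhere.
The product sets just considered generate the Borel sets, which concludes the step.
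\end{proof}

\subsection{A Bounded Budget Is Enough}

Let $W^n_m$ be the $K_m$-subspace of $V_m$ spanned by the vectors $\iota v_u$, where $u$ is a short pattern of length at most $n$ and $\iota:\dim u\to m$ is an embedding.
We write $W^n$ for the family $(W^n_m)_{m\in\N}$.
Clearly $W^n_m\subseteq W^{n+1}_m$, and $\iota W^n_m\subseteq W^n_{m'}$ for every $\iota:m\to m'$.

\begin{lem}\label{lem:closure}
If $W^n=W^{n+1}$, then $W^{n'}=W^n$ for all $n'\ge n$.
\end{lem}
\begin{proof}
We first show that, for $k\le M+1$,
\begin{equation}\label{eq:closure}
J_{a,k,i}\,W^n_m\subseteq W^{n+1}_m
\qquad\text{and}\qquad
D_{a,k,i}\,\delta_i W^n_m\subseteq W^{n+1}_{m+1}.
\end{equation}
It suffices to check this on a generator $\iota v_u$.

If $i$ is not in the image of $\iota$, then $J_{a,k,i}\,\iota v_u=0$ by (F2).
If $i=\iota(i')$, then $J_{a,k,i}\,\iota v_u=\iota J_{a,k,i'}v_u$ by (F1).
This is either $0$ or $\iota v_{u'}$, for a short extension $u'$ of $u$ by an old index.

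For the second inclusion, note that $i$ is not in the image of $\delta_i\iota$.
Let $\iota':\dim u+1\to m+1$ be the embedding whose image is that of $\delta_i\iota$ together with $i$, and let $i=\iota'(i')$.
Then $\delta_i\iota=\iota'\delta_{i'}$, and (F1) gives $D_{a,k,i}\,\delta_i\iota v_u=\iota'D_{a,k,i'}\,\delta_{i'}v_u$.
This is either $0$ or $\iota'v_{u'}$, for a short extension $u'$ of $u$ by a new index.

Now assume $W^n=W^{n+1}$.
A short pattern $u'$ of length $n+2$ extends a short pattern $u$ with $v_u\in W^{n+1}_{\dim u}=W^n_{\dim u}$.
By~\eqref{eq:closure}, $v_{u'}\in W^{n+1}_{\dim u'}$.
Hence $W^{n+2}=W^{n+1}$, and we conclude by induction.
\end{proof}

For $\gamma\in C_m$ and $\gamma'\in C_{m'}$, write $(m,\gamma)\sqsubseteq(m',\gamma')$ if $\iota\gamma=\gamma'$ for some embedding $\iota:m\to m'$.
Call a sequence $(m_0,\gamma_0),(m_1,\gamma_1),\dots$ \emph{bad} if $m_j\le j+1$ for all $j$, and there are no $j<j'$ with $(m_j,\gamma_j)\sqsubseteq(m_{j'},\gamma_{j'})$.

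\begin{lem}\label{lem:bad}
Bad sequences have a maximal length $N$, computable from $|L|$, $|\X|$ and $M$.
\end{lem}
\begin{proof}
Given $(m,\gamma)$, list $0$ and the indices mentioned by $\gamma$ as $0=b_0<b_1<\dots<b_t$, and put $b_{t+1}=m+1$.
Then $t\le|\X|+1$.
The \emph{type} of $(m,\gamma)$ is the element of $C_t$ obtained by renaming each $b_j$ to $j$.
Its \emph{gap vector} is $(b_{j+1}-b_j)_{0\le j\le t}$.
If two pairs have the same type, and the gap vector of the first is componentwise at most that of the second, then they are related by $\sqsubseteq$.

There are finitely many types.
Dickson's lemma states that every infinite sequence in $\N^{t+1}$ has a term that is componentwise at most some later term.
So no bad sequence is infinite.
Because $m_j\le j+1$, the bad sequences form a finitely branching tree.
This tree is finite by König's lemma, and exploring it yields $N$.
\end{proof}

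\begin{lem}\label{lem:stable}
We have $W^n=W^{n+1}$ for some $n\le N$.
\end{lem}
\begin{proof}
Order each $C_m$ totally as follows.
First compare, in a fixed order that does not depend on $m$, the data other than indices: the location, the set of infinite clocks, and the integers $h_x$.
Then compare the tuples of indices $(p,(i_x)_x)$ lexicographically.
Embeddings are strictly increasing for this order.
Call the largest configuration in the support of a nonzero vector its \emph{leader}.
The leader of $\iota v$ is then the image under $\iota$ of the leader of $v$.
By Gaussian elimination, the number of leaders of vectors of a subspace of $V_m$ equals its dimension.

Suppose that $W^n\neq W^{n+1}$ for all $n\le N$.
For each such $n$, some short pattern $u$ of length $n+1$ has $v_u\notin W^n_{m_n}$, where $m_n=\dim u\le n+1$.
So some $w_n\in W^{n+1}_{m_n}$ has a leader $\gamma_n$ that is not the leader of any vector of $W^n_{m_n}$.

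The sequence $(m_n,\gamma_n)_{0\le n\le N}$ has length $N+1$, so it is not bad.
Hence $\iota\gamma_n=\gamma_{n'}$ for some $n<n'$ and some $\iota:m_n\to m_{n'}$.
But then $\iota w_n$ lies in $W^{n+1}_{m_{n'}}\subseteq W^{n'}_{m_{n'}}$ and has leader $\gamma_{n'}$.
This contradicts the choice of $\gamma_{n'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
Take $N$ from Lemma~\ref{lem:bad}.
For each short pattern $u$ of length at most $N$, the analytic function $\langle\theta,v_u\rangle$ vanishes almost everywhere by Lemma~\ref{lem:density}, so it is $0$.
Therefore $\langle\theta,\cdot\rangle$ vanishes on every $W^N_m$.
By Lemmas~\ref{lem:closure} and~\ref{lem:stable}, these spaces contain $v_u$ for every short pattern $u$.
So $P_\theta$ is zero on the cells of all short patterns, and Lemma~\ref{lem:long} gives $P_\theta=0$.
\end{proof}

\subsection{Decidability}

\begin{thm}\label{thm:dec}
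The probabilistic opacity and trace equivalence problems are decidable for STAs in closed form.
\end{thm}
\begin{proof}
Let $\mathbb{E}$ be the ring of finite sums $\sum_j c_je^{b_j}$ with $c_j,b_j$ algebraic.
By the Lindemann--Weierstrass theorem, the exponentials of distinct algebraic numbers are linearly independent over the algebraic numbers~\cite[Theorem~1.4]{Bak75}.
So we can compute in $\mathbb{E}$ and test its elements for zero, by collecting equal exponents.

Compute $N$, and let $u$ range over the finitely many short patterns of length at most $N$.
The coefficients of the maps $D$ and $J$ come from closed forms by substituting integer affine forms in $s$.
We can therefore compute the density of each $P_\ell$ on the cell of $u$ as $F_{u,\ell}/G_u$.
Here $F_{u,\ell}$ and $G_u$ are exponential polynomials, and $G_u$ has no zero on $\Delta_{\dim u}$.

Expand each $F_{u,\ell}$ as a combination, with coefficients in $\mathbb{E}$, of functions $s^\beta e^{\lambda\cdot s}$.
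For distinct pairs $(\beta,\lambda)$, these functions are linearly independent over $\mathbb{C}$ on every nonempty open set.
Collect the coefficients in a matrix $Z$, with a row for each $(u,\beta,\lambda)$ and a column for each $\ell$.
By Theorem~\ref{thm:cutoff}, we have $P_\theta=0$ if and only if $Z\theta=0$.
The same holds for complex $\theta$, by taking real and imaginary parts of $\theta$.

We can thus test whether a rational vector is a relation.
The real measures $P_\theta$ and $P_{\theta'}$ are dependent over $\R$ if and only if they are dependent over $\mathbb{C}$.
This holds if and only if all $2\times2$ minors of the two-column matrix $(Z\theta,Z\theta')$ vanish.
Lemma~\ref{lem:reduce} concludes.
\end{proof}

\begin{rem}
The algorithm never computes the probability that a run is private, nor the probability that it terminates.
It only compares densities on finitely many cells.
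\end{rem}

\section{Opacity with Hidden Actions}\label{sec:hidden}

We now turn to MTAs.
We say that an MTA has \emph{no hidden random reset} if its hidden rate edges reset no clock.
Its hidden timeouts may still reset clocks, and its hidden edges may form cycles.

\subsection{Decidability without Hidden Random Resets}\label{sec:hidden-dec}

\begin{thm}\label{thm:hidden}
The probabilistic opacity and trace equivalence problems are decidable for MTAs with no hidden random reset.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:reduce} first.
It then suffices to build an STA in closed form with the same relations, up to extending vectors by zeros.

\emph{Adding ticks.}
Add a clock $\tau$, a letter $\op{tick}$, and a copy $\ell^\bullet$ of each non-final location $\ell$, with the same outgoing edges and deadlines as $\ell$.
At the head of the lists of $\ell$ and $\ell^\bullet$, put the deadline $\tau=1$, whose only timeout is $(\op{tick},\{\tau\},\ell^\bullet)$.
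Rate edges are memoryless, so this does not alter the law of the other edges.

A sequence of observations ending with a letter of $\Sigma$ at time $t$ now has ticks inserted at times $1,\dots,\lfloor t\rfloor$, before the other letters with the same timestamp.
This insertion is injective, and it carries the old measure $P_\ell$ to the new one.
So $\theta$ is a relation of the old automaton if and only if its extension by $0$ on the copies is a relation of the new one.
Moreover, consecutive observations are now at most one time unit apart.

\emph{Eliminating hidden edges.}
Let $M\ge1$ bound all constants.
Start from a configuration $(\ell,\nu)$, and let $0=d_0<\dots<d_r=1$ be the critical delays for $\nu$ in $[0,1]$.
We can write $d_j=c_j-\nu(y_j)$, where $r$, the integers $c_j$ and the clocks $y_j\in\fin(\nu)$ depend only on the region of $\nu$.

We claim that, up to the next observation, all timeouts occur at delays among the $d_j$.
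A clock that has not been reset can meet a deadline only at such a delay.
A clock reset at $d_j$ is an integer only at $d_j$, or at $1$ if $j=0$.
Since only timeouts can reset clocks before the next observation, the claim follows by induction on the number of edges taken.

The state at delay $d$ is thus determined by $d$ and a \emph{mode}.
A mode consists of a location and, for each clock that has been reset, the index $j$ of its last reset.
There are finitely many modes.
An \emph{outcome} is a pair made of an observable edge and the mode from which it fires.

At the instant $d_j$, successive timeouts form a finite Markov chain on modes, with rational probabilities.
Let $A_j$ be the matrix of probabilities of coming to rest in each mode after hidden timeouts only.
Let $B_j$ be the matrix of probabilities of each outcome, for the first observable timeout at that instant.
These are absorption probabilities, so they are rational and computable.

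On $(d_j,d_{j+1})$, no deadline holds and each guard has a constant truth value in each mode.
Modes evolve as a continuous-time Markov chain.
Let $G_j$ be its generator, in which observable rate edges count as losses, and let $O_j$ be the matrix of rates of the outcomes.
All these matrices depend only on the region of $\nu$.

Let $z_0$ be the unit row vector of the initial mode, and put
\[
z_{j+1}=z_jA_j\exp\big((d_{j+1}-d_j)G_j\big).
\]
The outcomes then have point masses $z_jB_j$ at $d_j$, and densities
\[
z_jA_j\exp\big((d-d_j)G_j\big)O_j\qquad\text{for } d\in(d_j,d_{j+1}).
\]
For a rational matrix $G$, the Jordan form gives the entries of $\exp(tG)$ as computable exponential polynomials in $t$.
So these expressions are in closed form on each sector.

Finally, each outcome determines a letter, a target location and an update.
A clock reset by the observable edge gets $0$.
Otherwise, a clock last reset at $d_j$ gets $y_j+d-c_j$, and a clock $x$ that was not reset gets $x+d$.
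Create one STA edge for each source location, letter, update and target, add up the contributions of the corresponding outcomes, and give no mass to $d>1$.
The conditions of Definition~\ref{def:sta} hold.
By the strong Markov property at observations, this STA has the same measures $P_\ell$ as the MTA with ticks.
We conclude as in Theorem~\ref{thm:dec}.
\end{proof}

We can now answer the question on attack budgets raised in~\cite{ADL26}, in its form for trace distributions.

\begin{cor}\label{cor:budget}
Given two STAs in closed form, or two MTAs with no hidden random reset, one can compute the largest $n\in\N\cup\{\infty\}$ such that their first $n$ observations have the same law.
\end{cor}
\begin{proof}
If the automata are trace equivalent, then $n=\infty$.
Otherwise, for $n=1,2,\dots$, make both automata count observations in their locations and stop after the $n$th.
Test equivalence each time; some test eventually fails.
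\end{proof}

\subsection{Undecidability with Hidden Random Resets}

\begin{thm}\label{thm:undec}
The probabilistic opacity and trace equivalence problems are undecidable for MTAs with five clocks.
This holds even if all observations occur at integer times, and at most seven hidden edges separate consecutive observations.
\end{thm}

A clock reset at a hidden random instant lets the automaton store a function, namely the density of that instant.
We store the integer $m$ as the Legendre polynomial of degree $m$, and test equality of integers by orthogonality.

Let $\mathcal{T}=\{(a,b)\mid a,b>0,\ a+b<1\}$, and define operators on $L^2(\mathcal{T})$ by
\begin{align*}
(A^+\varphi)(a,b)&=\int_0^a\varphi(a',b)\,da', & (A^-\varphi)(a,b)&=\int_a^{1-b}\varphi(a',b)\,da',\\
(B^+\varphi)(a,b)&=\int_0^b\varphi(a,b')\,db', & (B^-\varphi)(a,b)&=\int_b^{1-a}\varphi(a,b')\,db'.
\end{align*}

\begin{lem}\label{lem:legendre}
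The number $\kappa(m,k)=\int_{\mathcal{T}}(A^--B^-)^k(A^+-B^+)^m\,1$ is positive if $m=k$, and zero otherwise.
\end{lem}
\begin{proof}
By Fubini's theorem, $A^-$ and $B^-$ are the adjoints of $A^+$ and $B^+$.
So $\kappa(m,k)=\int_{\mathcal{T}}\varphi_m\varphi_k$, where $\varphi_m=(A^+-B^+)^m1$.
The operators $A^+$ and $B^+$ commute, and $(A^+)^i(B^+)^j1=a^ib^j/(i!\,j!)$.
With $\sigma=a+b$ and $t=(a-b)/\sigma$, this gives
\[
\varphi_m=\frac1{m!}\sum_{j=0}^m(-1)^j\binom mj^2a^{m-j}b^j=\frac{\sigma^m}{m!}\,\mathcal{P}_m(t).
\]
Here $\mathcal{P}_m(t)=\sum_j\binom mj^2\big(\frac{t+1}2\big)^{m-j}\big(\frac{t-1}2\big)^j$ is the Legendre polynomial of degree $m$.
These polynomials are pairwise orthogonal on $(-1,1)$~\cite{Sze75}.
In the coordinates $(\sigma,t)$, the triangle becomes $(0,1)\times(-1,1)$ and $da\,db=\frac\sigma2\,d\sigma\,dt$.
So $\kappa(m,k)$ is a positive multiple of $\int_{-1}^1\mathcal{P}_m\mathcal{P}_k$.
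\end{proof}

Let $\Gamma$ be the alphabet of the eight letters $\op{new}_g,\op{inc}_g,\op{dec}_g,\op{end}_g$, for $g\in\{1,2\}$.
A word is \emph{well formed} if, for each $g$, its letters with subscript $g$ form a sequence of \emph{sessions} $\op{new}_g\,\op{inc}_g^m\,\op{dec}_g^k\,\op{end}_g$.
It is \emph{balanced} if moreover $m=k$ in every session.

\begin{lem}\label{lem:minsky}
It is undecidable whether a regular language of well-formed words contains a balanced word.
\end{lem}
\begin{proof}
We use Minsky's encoding of two counters by the number $2^{c_1}3^{c_2}$~\cite{Min67}.
It shows that halting is undecidable for programs with one register, initially $1$, and two kinds of instructions besides halting.
The first multiplies by $p\in\{2,3\}$.
The second divides by $p$ if possible, and branches on whether it was possible.

A finite automaton keeps the current instruction and a current subscript $g$.
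It starts by reading $\op{new}_1\op{inc}_1$, with $g=1$.
For an instruction, let $g'=3-g$.
The automaton reads $\op{new}_{g'}\,w\,\op{end}_g$, and moves to the next instruction with current subscript $g'$.
The word $w$ has the form
\begin{itemize}
\item $(\op{dec}_g\,\op{inc}_{g'}^p)^j$ for a multiplication;
\item $(\op{dec}_g^p\,\op{inc}_{g'})^j$ for a successful division;
\item $(\op{dec}_g\,\op{inc}_{g'})^j$ with $p\nmid j$ for a failed division.
\end{itemize}
At the halting instruction, it reads a word of $\op{dec}_g^*\,\op{end}_g$ and accepts.

Every accepted word is well formed.
In a balanced one, by induction, the numbers of increments in successive sessions are the successive values of the register, and the branches taken are the correct ones.
Conversely, a halting computation yields a balanced accepted word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Let $\mathcal{L}$ be a regular language of well-formed words, given by a complete deterministic automaton.
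We build an MTA with clocks $z,x_1,y_1,x_2,y_2$.
Its locations record the state of that automaton, which subscripts have an open session, and a \emph{sign}, initially $+$.
It has a non-final sink and two final locations, one of which is the only private location.

\emph{Rounds.}
A run is divided into rounds of two time units, measured by $z$.
A round starts in a location with deadline $z=0$, which emits one of the ten letters of $\Gamma\cup\{\sharp,\flat\}$, uniformly at random.
These are the only observable edges.
\begin{itemize}
\item On $\flat$, the run enters either final location with equal probability.
\item On $\sharp$, it enters the sink unless the letters emitted before form a word of $\mathcal{L}$.
Otherwise, it enters the public final location if the sign is $+$, and the private one if it is $-$.
\item On a letter of $\Gamma$, it executes one procedure for $g=1$ while $z\in[0,1]$, and one for $g=2$ while $z\in[1,2]$.
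It then resets $z$ and starts the next round.
\end{itemize}

\emph{Procedures.}
A procedure is a sequence of locations, each with one deadline and one unguarded rate edge of rate $1$.
In a location $\op{wait}(\psi)$, the deadline $\psi$ leads to the next location and the rate edge leads to the sink.
In a location $\op{draw}(\psi)$, the roles are exchanged.
The suffix $/x$ means that the edge to the next location resets $x$.
Writing $x,y$ for $x_g,y_g$, the procedures are as follows, each completed by a last location $\op{wait}(z=g)$.
\[
\begin{array}{l|l}
\op{skip} & \text{(nothing)}\\
\op{keep} & \op{wait}(x=2)/x,\quad \op{wait}(y=2)/y\\
\op{init} & \op{draw}(z=g)/x,\quad \op{draw}(z=g)/y\\
A^+ & \op{wait}(x=2),\quad \op{draw}(y=2)/x,\quad \op{wait}(y=2)/y\\
A^- & \op{draw}(x=2)/x,\quad \op{wait}(y=2)/y\\
B^+ & \op{wait}(x=2)/x,\quad \op{draw}(y=2)/y\\
B^- & \op{wait}(x=2)/x,\quad \op{wait}(y=2),\quad \op{draw}(z=g)/y
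\end{array}
\]
For the subscript $g$ of the emitted letter, $\op{new}_g$ selects $\op{init}$ and $\op{end}_g$ selects $\op{skip}$.
The letter $\op{inc}_g$ selects $A^+$ or $B^+$, and $\op{dec}_g$ selects $A^-$ or $B^-$.
These choices are made with equal probability, and choosing $B^+$ or $B^-$ flips the sign.
The other subscript executes $\op{keep}$ if it has an open session, and $\op{skip}$ otherwise.
A round thus contains at most seven hidden edges.

\emph{Effect of the procedures.}
Consider a run that follows a word of $\mathcal{L}$ and avoids the sink.
While a session of $g$ is open, each round resets $x_g$ at some offset $\xi$ and $y_g$ at some offset $\eta$ from the instant $z=g-1$.
Almost surely $0<\xi<\eta<1$.
In the next round, the deadlines $x_g=2$ and $y_g=2$ fall at these same offsets.
Put $(a,b)=(\xi,1-\eta)\in\mathcal{T}$.

The total rate is $1$ at all times.
Hence $n$ rounds, with the rate edges of the $\op{draw}$ locations firing at prescribed instants, have density $e^{-2n}$ with respect to those instants.
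Apart from this factor, each drawn instant is weighted by Lebesgue measure.
The procedure $\op{init}$ therefore produces the density $1$ on $\mathcal{T}$, and $\op{keep}$ preserves $(a,b)$.
The procedure $A^+$ moves $\xi$ into $(\xi,\eta)$, and $A^-$ moves it into $(0,\xi)$.
The procedure $B^+$ moves $\eta$ into $(\xi,\eta)$, and $B^-$ moves it into $(\eta,1)$.
So these four procedures act on densities as the operators of the same names.
After $\op{end}_g$, the pair $(a,b)$ is no longer used and is integrated out.

\emph{Conclusion.}
Let $o_1\cdots o_n\in\mathcal{L}$ contain $n'$ increments and decrements, and let $w=(o_1,0)(o_2,2)\cdots(o_n,2n-2)(\sharp,2n)$.
Different sessions involve disjoint sets of drawn instants.
Counting each run with its sign, we get
\begin{equation}\label{eq:signed}
P_\pub(\{w\})-P_\priv(\{w\})=10^{-(n+1)}\,2^{-n'}e^{-2n}\prod_{\text{sessions}}\kappa(m,k),
\end{equation}
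where $m$ and $k$ count the increments and decrements of the session.
By Lemma~\ref{lem:legendre}, this is nonzero exactly when $o_1\cdots o_n$ is balanced.
All other traces of terminating runs end with $\flat$, and have equal private and public mass.

If $\mathcal{L}$ has no balanced word, then $P_\pub=P_\priv$ and the MTA is probabilistically opaque.
Otherwise, the two measures differ on some $w$, while they give the same positive mass to $(\flat,0)$.
They are then linearly independent.
By Lemma~\ref{lem:minsky}, probabilistic opacity is undecidable.

For trace equivalence, relabel the $\sharp$-edges into the public and private final locations by $\sharp_0$ and $\sharp_1$, respectively.
Compare the result with the automaton in which these two labels are exchanged.
The trace measures can differ only on words ending with $\sharp_0$ or $\sharp_1$.
There, they differ by~\eqref{eq:signed}, up to sign.
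\end{proof}

\section{Conclusion and Perspectives}\label{sec:conclusion}

We studied timed opacity in the sense of perfect secrecy.
Without hidden actions, every leak of a stochastic timed automaton already appears on traces of bounded length.
This makes opacity and trace equivalence decidable for laws in closed form, with any number of clocks and an unrestricted passive attacker.
For exponential delays and timeouts, hidden actions preserve decidability unless they reset clocks at random instants.

\paragraph{Future work}
We have not determined the complexity of the decidable problems.
Our cutoff comes from Dickson's lemma, for which the general bounds are primitive recursive for a fixed number of clocks and Ackermannian otherwise~\cite{FFSS11}.
We do not know whether an elementary cutoff exists.

Our undecidability proof resets four clocks at hidden random instants; the cases of one to three such clocks remain open.
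We also leave open hidden edges with non-exponential random delays and no resets.
Eliminating such edges produces integrals that need not be in closed form.
Finally, it would be interesting to treat attackers who can also send inputs to the system.

\end{document}
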